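\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ez}{\varepsilon}

\begin{document}

\title{Short proofs of the Chen--He large deviation theorems for the
empirical distribution of branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract:}
Let $\bar Z_n$ be the empirical distribution of generation $n$ in a
supercritical branching random walk on $\R$. Chen and He found the rate at which
$\P(\bar Z_n(\sqrt n A)\geq p)$ tends to zero when $p$ exceeds the Gaussian
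measure of $A$. We give short, self-contained proofs of their four theorems,
under the same hypotheses and with the same constants. In the Schr\"oder case,
their iteration of upper bounds is replaced by Markov's inequality at a stopping
time. In the B\"ottcher case, their pruning and grafting of trees is replaced by
the pigeonhole principle.

\section{Introduction and Main results}

\subsection{Branching random walk and its empirical distribution}

Let $\T$ be a Galton--Watson tree with offspring law $\{p_k;k\geq0\}$, where
$p_0=0$ and $p_1<1$, and let $m>1$ be the mean of this law. We write $|u|$ for
the generation of a vertex $u$ and $u_j$ for its ancestor in generation $j$, so
that $u_{|u|}=u$. Conditionally on $\T$, the vertices $v$ other than the root
carry independent copies $X_v$ of a real random variable $X$, the step size. Set
\[
S_u:=\sum_{j=1}^{|u|}X_{u_j},\qquad Z_n:=\sum_{|u|=n}\delta_{S_u},\qquad
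N_n:=Z_n(\R),\qquad \bar Z_n:=Z_n/N_n .
\]
Suppose that $X$ is centred with unit variance and that
$\E[N_1\log N_1]<\infty$. Then $\bar Z_n(\sqrt nA)\to\nu(A)$ almost surely for
every interval $A$, where $\nu$ is the standard normal law; see Biggins
\cite{B90}. This note is about the decay of
\[
P_n:=\P\left(\bar Z_n(\sqrt nA)\geq p\right),\qquad p\in(\nu(A),1).
\]

The question goes back to Louidor and Perkins \cite{LP15}, who settled it for
$\pm1$ steps when $p_1=0$ (the B\"ottcher case). Louidor and Tsairi \cite{LT17}
allowed bounded steps that depend on the branching. Chen and He \cite{CH}
treated $p_1>0$ (the Schr\"oder case), and the B\"ottcher case with Weibull or
Gumbel steps. Later, Zhang \cite{Z20} studied heavy-tailed offspring numbers and
steps, and Zhang and Zhu \cite{ZZ26} proved a full large deviation principle for
Weibull steps on a regular tree.

The long parts of \cite{CH} are the upper bounds. In the Schr\"oder case, a rough
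estimate is improved repeatedly. Each round discretises space and applies the
previous estimate to shifted enlargements of $A$, and the resulting exponents are
then shown to converge to the right value. In the B\"ottcher case with bounded
offspring number, the proof sums over sets of particles and over discretised
steps, prunes and grafts the spanned tree into a standard shape, and solves a
convex minimisation problem on the new tree. We show that these steps can all be
avoided.

\subsection{Main results}

As in \cite{CH}, the standing hypotheses are
\begin{equation}\label{hyp}
\E[e^{\theta N_1}]<\infty\ \text{ for some }\theta>0,\qquad
X\text{ is symmetric},\qquad \E[X^2]=1 .
\end{equation}
We fix a non-empty set $A$ in the algebra generated by the half-lines
$(-\infty,x]$, and a number $p\in(\nu(A),1)$. For $r\in[0,1)$ and $y\in\R$, put
$g_r(y):=\nu\big((A-y)/\sqrt{1-r}\big)$, and let
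\[
I_A(p):=\inf\{|y|: g_0(y)\geq p\},\qquad
J_A(p):=\inf\Big\{r\in[0,1):\sup_{y\in\R}g_r(y)\geq p\Big\}.
\]
Further, let $\Lambda(\theta):=\log\E[e^{\theta X}]\in[0,\infty]$ and
$\Lambda^{-1}(s):=\inf\{\theta>0:\Lambda(\theta)\geq s\}$. The value $+\infty$ is
allowed in this inequality. Thus, if all finite values of $\Lambda$ are below
$s$, then $\Lambda^{-1}(s)=\sup\{\theta:\Lambda(\theta)<\infty\}$.

The following are Theorems 1.1--1.4 of \cite{CH}. All references to that paper
are to its arXiv version.

\begin{theorem}[Schr\"oder case]\label{T1}
Let $p_1>0$, and let $\Lambda$ be finite near $0$. If $I_A$ is finite and
continuous at $p$, then
\[
\lim_{n\to\infty}\frac{\log P_n}{\sqrt n}
=-\Lambda^{-1}\Big(\log\frac1{p_1}\Big)I_A(p).
\]
\end{theorem}

\begin{theorem}[Schr\"oder case]\label{T2}
Let $p_1>0$. If $I_A(p)=\infty$ and $J_A$ is continuous at $p$, then
\[
\lim_{n\to\infty}\frac{\log P_n}{n}=J_A(p)\log p_1 .
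\]
\end{theorem}

Write $b:=\min\{k:p_k>0\}$ and $B:=\sup\{k:p_k>0\}$. When $B=\infty$, the
constants below are to be read as their limits as $B\to\infty$.

\begin{theorem}[B\"ottcher case, Weibull tail]\label{T3}
Let $p_1=0$, and let $\P(X>z)=\Theta(1)e^{-\lambda z^\alpha}$ as $z\to\infty$,
where $\alpha,\lambda>0$. Suppose that $I_A$ is finite and continuous at $p$.
\begin{enumerate}
\item For $\alpha\leq1$ and $B>b$,
\[
\lim_{n\to\infty}\frac{\log P_n}{n^{\alpha/2}}=-\lambda I_A(p)^\alpha .
\]
\item For $\alpha>1$ and $B>b$,
\[
\lim_{n\to\infty}\frac{(\log n)^{\alpha-1}}{n^{\alpha/2}}\log P_n
=-\left(\frac{2\log b\log B}{\alpha(\log B-\log b)}\right)^{\alpha-1}
\lambda I_A(p)^\alpha .
\]
\item For $B=b$, there are constants $C_\alpha>c_\alpha>0$ such that
$-C_\alpha\leq n^{-\alpha/2}\log P_n\leq-c_\alpha$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}[B\"ottcher case, Gumbel tail]\label{T4}
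Let $p_1=0$, and let $\P(X>z)=\Theta(1)e^{-e^{z^\alpha}}$ as $z\to\infty$, where
$\alpha>0$. If $I_A$ is finite and continuous at $p$, then
\[
\lim_{n\to\infty}n^{-\frac{\alpha}{2(\alpha+1)}}\log(-\log P_n)
=\big(y_\alpha I_A(p)\log b\big)^{\frac{\alpha}{\alpha+1}},
\qquad y_\alpha:=\frac{(1+\alpha)\log B}{(1+\alpha)\log B-\log b}.
\]
\end{theorem}

We now describe the proofs and the origin of their ingredients. The starting
point is due to Louidor and Perkins \cite{LP15}: once the population is large,
the deviation is very unlikely unless a positive fraction of the particles is
already at distance about $I_A(p)\sqrt n$ from the origin. The task is to bound
the probability that there is such a fraction.

In the Schr\"oder case we look at the first generation with at least $n$
particles. This generation depends on the tree alone, and given the tree, the
expected \emph{fraction} of distant particles is a tail probability of one random
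walk. Waiting $t$ generations costs roughly $p_1^t$ and gains
$e^{t\Lambda(\theta)}$ in Chernoff's bound, which gives the constant
$\Lambda^{-1}(\log\frac1{p_1})$ directly. Stopping at a polynomial population
size is a known device. Gantert and H\"ofelsauer \cite{GH18} use it for lower
deviations of the maximum; see also \cite{CH20}.

In the B\"ottcher case we charge each step its cost, $\lambda|X_v|^\alpha$ or
$e^{|X_v|^\alpha}$. The total cost up to generation $t$ is $O(N_t)$ with very
high probability. By averaging, one of the distant particles has paid only
$O(B^{t-j})$ in each generation $j$. It then suffices to follow this one line of
descent, for either tail. The total cost is called the tree energy in
\cite{ZZ26}, and averages over lines of descent are taken in \cite{CH,ZZ26} on
trees that are regular or have been put into a standard shape. Our point is that
one inequality, \eqref{count} below, is enough, and that it holds on the original
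tree. The strategies behind all the lower bounds, and the outline of the proof of
Theorem \ref{T2}, are those of \cite{CH,LP15}.

Section 2 carries out the reduction to an intermediate generation. Section 3
contains the proofs of Theorems \ref{T1} and \ref{T2}, and Section 4 those of
Theorems \ref{T3} and \ref{T4}. The letters $c$ and $C$ stand for positive
constants that may vary between occurrences. They may depend on parameters
already fixed, but never on $n$ or on a generation. We write $I$ for $I_A(p)$,
and $\Theta(1)$ for a factor bounded away from $0$ and $\infty$.

\section{Preliminary results}

Let $\Sigma_t$ be a sum of $t$ independent copies of $X$, and let $\nu_t$ be its
law. We use three textbook facts.

First, by the central limit theorem, if $t_n/n\to r\in[0,1)$ then
\begin{equation}\label{clt}
\sup_{y\in\R}\big|\nu_{n-t_n}\big(\sqrt n(A-y)\big)-g_r(y)\big|\longrightarrow0 .
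\end{equation}
The convergence is uniform in $y$ because $A$ is a finite union of intervals, and
distribution functions converge uniformly when the limit law is continuous.

The other two facts concern
$\gamma(q):=\sup_{\theta\in\R}\{\theta q-\Lambda(\theta)\}\geq0$. For every open
set $G$ containing $q$, and every $\theta\in\R$,
\begin{equation}\label{cramer}
\liminf_{t\to\infty}\frac1t\log\P(\Sigma_t/t\in G)\geq-\gamma(q),
\qquad
\Lambda(\theta)=\sup_{q\in\R}\{\theta q-\gamma(q)\}.
\end{equation}
These are Cram\'er's lower bound and the duality formula for the convex, lower
semicontinuous function $\Lambda$; see \cite[Theorem 2.2.3 and Lemma 4.5.8]{DZ98}.

Let $\F_t$ be generated by the tree and the steps up to generation $t$. Put
\[
E_n:=\{\bar Z_n(\sqrt nA)\geq p\},\qquad
M_{t,n}:=\frac1{N_t}\sum_{|u|=t}\nu_{n-t}(\sqrt nA-S_u).
\]
Our first lemma is a form of the concentration inequality of \cite{LP15}. It has
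no prefactor, so it is useful even when $N_t=1$.

\begin{lemma}\label{conc}
For every $\delta>0$ there is $c>0$ such that, for all $0\leq t\leq n$,
\begin{align*}
\P(E_n\mid\F_t)&\leq e^{-cN_t}\quad\text{on }\{M_{t,n}\leq p-\delta\},\\
\P(E_n^c\mid\F_t)&\leq e^{-cN_t}\quad\text{on }\{M_{t,n}\geq p+\delta\}.
\end{align*}
\end{lemma}

\begin{proof}
We first check the known fact \cite{A94} that the variables $W_k:=N_k/m^k$ have a
uniformly bounded exponential moment. Let $\psi(\xi):=\log\E[e^{\xi N_1}]$ and
$h(\xi):=\xi+C_0\xi^2$. For $C_0$ large enough,
\[
h(m\xi)-\psi(h(\xi))=\big(C_0(m^2-m)-\tfrac12\psi''(0)\big)\xi^2+O(\xi^3)
\]
is non-negative on some interval $[0,2\xi_0]$ with $\xi_0>0$. Since $W_0=1$ and
$\log\E[e^{\xi W_{k+1}}]=\psi(\log\E[e^{\xi W_k/m}])$, induction gives
$\log\E[e^{\xi W_k}]\leq h(\xi)$ on this interval. Hence
$C_1:=\sup_k\E[W_k^2e^{\xi_0W_k}]<\infty$.

For $|u|=t$, let
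\[
Y_u:=m^{t-n}\sum_{|v|=n,\ v_t=u}\big(1_{\{S_v\in\sqrt nA\}}-p\big),
\]
so that $E_n=\{\sum_uY_u\geq0\}$. Given $\F_t$, the $Y_u$ are independent, their
means add up to $N_t(M_{t,n}-p)$, and each $|Y_u|$ is bounded by a copy of
$W_{n-t}$. From $e^y\leq1+y+y^2e^{|y|}$ we get, for $|\xi|\leq\xi_0$,
\[
\E\big[e^{\xi\sum_uY_u}\mid\F_t\big]
\leq\exp\big\{N_t\big(\xi(M_{t,n}-p)+C_1\xi^2\big)\big\}.
\]
Both claims follow from Markov's inequality with
$\xi=\pm\min\{\xi_0,\delta/(2C_1)\}$.
\end{proof}

Since $g_0$ is continuous and $g_0(0)<p$, we have $I>0$.

\begin{lemma}\label{red}
Suppose that $I_A$ is finite and continuous at $p$.
\begin{enumerate}
\item For every $\ez>0$ there are $x\in(0,I+\ez)$ and $\eta,\delta,c\in(0,1)$ such
that, for all large $n$ and all $t\leq n^{2/3}$,
\[
P_n\geq c\,\P\Big(\bar Z_t\big(\sqrt n\,(x-\eta,x+\eta)\big)\geq1-\delta\Big).
\]
\item For every $x\in(0,I)$ there are $\delta,c\in(0,1)$ such that, for all large
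$n$ and all $t\leq n^{2/3}$,
\[
\P(E_n\mid\F_t)\leq e^{-cN_t}+1_{\{R_t\geq\delta\}},
\qquad\text{where }R_t:=\bar Z_t\big(\{y:|y|>x\sqrt n\}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $r=0$, \eqref{clt} holds along every sequence $t_n\leq n^{2/3}$, hence
uniformly in $t\leq n^{2/3}$.

(1) By continuity, $I_A(p')<I+\ez$ for some $p'>p$. So there is $x$ with
$0<|x|<I+\ez$ and $g_0(x)>p$. Choose $\eta$ and $\delta$ such that
$g_0\geq p+3\delta$ on $(x-\eta,x+\eta)$. For large $n$, the event in the
statement implies $M_{t,n}\geq(1-\delta)(p+2\delta)\geq p+\delta$, and then
$\P(E_n\mid\F_t)\geq1-e^{-c}$ by Lemma \ref{conc}. As $X$ is symmetric, the
probability of that event is unchanged when $x$ is replaced by $|x|$.

(2) By compactness, $g_0\leq p-3\delta$ on $[-x,x]$ for some $\delta>0$. For large
$n$, the event $\{R_t<\delta\}$ implies $M_{t,n}\leq(p-2\delta)+\delta$, and
Lemma \ref{conc} applies.
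\end{proof}

\section{Schr\"oder case}

Here $p_1>0$, and we put $\ell:=\log\frac1{p_1}$. The only information we need
about small populations is a classical bound on harmonic moments. Sharp
asymptotics, which we do not use, are in \cite{NV03}.

\begin{lemma}\label{harm}
For every $\beta<\ell$ there is $a>0$ such that $\E[N_t^{-a}]\leq e^{-\beta t}$
for all $t\geq0$.
\end{lemma}

\begin{proof}
Given $\F_t$, the ratio $N_{t+1}/N_t$ is an average of copies of $N_1$. By
convexity, $\E[(N_{t+1}/N_t)^{-a}\mid\F_t]\leq\E[N_1^{-a}]$. Thus
$\E[N_t^{-a}]\leq\E[N_1^{-a}]^t$, and $\E[N_1^{-a}]\to p_1=e^{-\ell}$ as
$a\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: $I_A(p)<\infty$}

Let $\theta_*:=\Lambda^{-1}(\ell)$. The function $\Lambda$ is convex, finite near
$0$, zero only at $0$, and tends to infinity. Therefore $0<\theta_*<\infty$, and
\begin{equation}\label{star}
0<\Lambda(\theta)<\ell\ \text{ for }0<\theta<\theta_*,\qquad
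\ell<\Lambda(\theta)\leq\infty\ \text{ for }\theta>\theta_* .
\end{equation}

\subsubsection{Lower bound}

Fix $\theta>\theta_*$ and $\ez>0$, and take $x$ and $\eta$ from Lemma
\ref{red}(1). By \eqref{cramer} and \eqref{star}, there is $q$ with
$\ell+\gamma(q)<\theta q$, and necessarily $q>0$. Let
$t:=\lfloor x\sqrt n/q\rfloor$. Restricting to $\{N_t=1\}$ and using Cram\'er's
bound, we find
\[
P_n\geq c\,p_1^t\,\P\big(|\Sigma_t-x\sqrt n|<\eta\sqrt n\big)
\geq e^{-t(\ell+\gamma(q)+o(1))}\geq e^{-\theta(I+\ez)\sqrt n}
\]
for large $n$. Let $\theta\downarrow\theta_*$ and $\ez\downarrow0$.

\subsubsection{Upper bound}

Fix $\theta\in(0,\theta_*)$ and $x\in(0,I)$. Take $\delta$ and $R_t$ from Lemma
\ref{red}(2), and take $a$ from Lemma \ref{harm} with $\beta:=\Lambda(\theta)$.
For $n\geq2$, let
\[
\tau:=\inf\{t\geq1:N_t\geq n\}.
\]
Markov's inequality gives, for all $t\geq0$,
\begin{equation}\label{wait}
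\P(\tau>t)\leq\P(N_t<n)\leq n^ae^{-\beta t}.
\end{equation}
Given the tree, the position of each particle of generation $t$ has law $\nu_t$.
By Chernoff's bound,
\begin{equation}\label{move}
\E[R_t\mid\T]=\P(|\Sigma_t|>x\sqrt n)\leq2e^{\beta t-\theta x\sqrt n}.
\end{equation}
Since $\tau$ is a function of $\T$, we may multiply \eqref{wait} and
\eqref{move}, and the dependence on $t$ cancels:
\[
\P(\tau=t,\ R_t\geq\delta)
\leq\delta^{-1}\,\P(\tau>t-1)\cdot2e^{\beta t-\theta x\sqrt n}
\leq Cn^ae^{-\theta x\sqrt n}.
\]
Now apply Lemma \ref{red}(2) on each of the events $\{\tau=t\}\in\F_t$ with
$t\leq T:=\lfloor n^{2/3}\rfloor$. On these events $N_t\geq n$, so
\[
P_n\leq\P(\tau>T)+e^{-cn}+\sum_{t=1}^T\P(\tau=t,\ R_t\geq\delta)
\leq n^ae^{-\beta T}+e^{-cn}+Cn^{a+1}e^{-\theta x\sqrt n}.
\]
Hence $\limsup_n n^{-1/2}\log P_n\leq-\theta x$. Let $\theta\uparrow\theta_*$ and
$x\uparrow I$. \qed

\begin{remark}
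The equality $\Lambda(\theta_*)=\ell$ was not used. The proof therefore includes
the case in which $\Lambda$ jumps to $+\infty$ before reaching $\ell$.
\end{remark}

\subsection{Proof of Theorem \ref{T2}: $I_A(p)=\infty$}

Write $J:=J_A(p)$. Since $A$ contains an interval of positive length, $J<1$.

\paragraph{Lower bound.}
Fix $\ez>0$. By continuity, $J_A(p')<J+\ez$ for some $p'>p$. So there are
$r<\min\{J+\ez,1\}$, $\delta>0$ and a non-empty open interval $G$ such that
$g_r\geq p+2\delta$ on $G$. Here $r>0$, because $I=\infty$. Let
$t:=\lfloor rn\rfloor$. Suppose that generation $t$ consists of one particle,
located in $\sqrt nG$. Then $M_{t,n}\geq p+\delta$ for large $n$, by \eqref{clt}.
Lemma \ref{conc} gives $P_n\geq c\,p_1^t\,\nu_t(\sqrt nG)$, and
$\nu_t(\sqrt nG)\to\nu(G/\sqrt r)>0$. Hence
$\liminf_n n^{-1}\log P_n\geq-(J+\ez)\ell$. Let $\ez\downarrow0$.

\paragraph{Upper bound.}
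We may assume $J>0$. Fix $r\in(0,J)$ and $\beta<\ell$, and let
$t:=\lfloor rn\rfloor$. Since $\sup_yg_r(y)<p$, \eqref{clt} provides $\delta>0$
such that, for large $n$, $M_{t,n}\leq p-\delta$ whatever the positions in
generation $t$. By Lemmas \ref{conc} and \ref{harm},
\[
P_n\leq\E[e^{-cN_t}]\leq C\,\E[N_t^{-a}]\leq Ce^{-\beta t}.
\]
Hence $\limsup_n n^{-1}\log P_n\leq-\beta r$. Let $\beta\uparrow\ell$ and
$r\uparrow J$. \qed

\section{B\"ottcher case}

From now on $b\geq2$, and $I_A$ is finite and continuous at $p$. Each generation
is at least twice as large as the previous one, so
\begin{equation}\label{size}
N_t\geq b^t\qquad\text{and}\qquad N_0+\dots+N_t\leq2N_t .
\end{equation}
Let $\phi(z):=\lambda z^\alpha$ in the Weibull case and $\phi(z):=e^{z^\alpha}$
in the Gumbel case. In both cases there are $c_1,c_2>0$ such that
\begin{equation}\label{tail}
c_1e^{-\phi(z)}\leq\P(X>z)\leq c_2e^{-\phi(z)}\qquad\text{for all }z\geq0 .
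\end{equation}
In particular, $\E[e^{\xi\phi(|X|)}]<\infty$ for $\xi<1$. Theorems \ref{T3} and
\ref{T4} will follow from the next two lemmas by choosing parameters.

\begin{lemma}[Lower bound]\label{low}
Fix $\ez>0$, take $x$ and $\delta$ from Lemma \ref{red}(1), and fix $d$ with
$p_d>0$. Let $k,s\geq0$ be integers, $t:=k+s$, and $z_1,\dots,z_t\geq0$, all
depending on $n$. Suppose that
\[
t=o(\sqrt n),\qquad b^k-1\leq\delta(d/b)^s,\qquad z_1+\dots+z_t\sim x\sqrt n .
\]
Then, for large $n$,
\begin{equation}\label{cost}
-\log P_n\leq Cd^s+\sum_{j=1}^td^{(j-k)_+}\phi(z_j).
\end{equation}
\end{lemma}

\begin{proof}
We prescribe the tree up to generation $t$. One fixed vertex $w$ of generation
$k$ and its descendants have $d$ children each, and every other vertex has $b$
children. Generation $t$ then consists of $d^s$ descendants of $w$ and
$(b^k-1)b^s\leq\delta d^s$ other particles. By \eqref{size} this tree has at most
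$4d^s$ vertices, so it occurs with probability at least $e^{-Cd^s}$.

Take $\eta$ from Lemma \ref{red}(1), and put $\rho:=1+\eta/(2x)$. The function
$\phi$ increases to infinity, and $\phi(\rho z)-\phi(z)\to\infty$ as
$z\to\infty$. So there is $D>0$ such that
$\phi(\rho z+D)-\phi(z)\geq\log(2c_2/c_1)$ for all $z\geq0$. By \eqref{tail},
\[
\P(z<X\leq\rho z+D)\geq\tfrac12c_1e^{-\phi(z)}\qquad\text{for all }z\geq0 .
\]
For $1\leq j\leq t$, generation $j$ contains $d^{(j-k)_+}$ vertices $v$ that are
ancestors or descendants of $w$, counting $w$ itself. Require
$z_j<X_v\leq\rho z_j+D$ for each of them. Given the tree, this has probability at
least $\exp\{-Cd^s-\sum_jd^{(j-k)_+}\phi(z_j)\}$. For large $n$, it places all
descendants of $w$ in generation $t$ in $\sqrt n\,(x-\eta,x+\eta)$. They form a
fraction at least $1-\delta$ of that generation, so Lemma \ref{red}(1) gives
\eqref{cost}.
\end{proof}

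Given a constant $K$, call a particle $u$ of generation $t$ \emph{tame} if
\[
\phi(|X_{u_j}|)\leq KB^{t-j}\qquad\text{for all }1\leq j\leq t .
\]
When $B=\infty$, every particle is called tame.

\begin{lemma}[Upper bound]\label{up}
For every $x\in(0,I)$ there are $K\geq1$ and $c>0$ such that, for all large $n$
and all $1\leq t\leq n^{2/3}$,
\begin{equation}\label{tame}
P_n\leq2e^{-cb^t}
+\P\big(|S_u|>x\sqrt n\text{ for some tame }u\text{ with }|u|=t\big).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{red}(2) gives $P_n\leq e^{-cb^t}+\P(R_t\geq\delta)$, which suffices if
$B=\infty$. Let $B<\infty$, and put $H:=\sum_{1\leq|v|\leq t}\phi(|X_v|)$. By
\eqref{size}, this sum has at most $2N_t$ terms. So, for a large enough constant
$K$,
\[
\P(H>K\delta N_t\mid\T)
\leq e^{-K\delta N_t/2}\,\E\big[e^{\phi(|X|)/2}\big]^{2N_t}
\leq e^{-N_t}\leq e^{-b^t}.
\]
A vertex of generation $j$ has at most $B^{t-j}$ descendants in generation $t$.
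Therefore
\begin{equation}\label{count}
\sum_{|u|=t}\ \sum_{j=1}^t\frac{\phi(|X_{u_j}|)}{B^{t-j}}\leq H .
\end{equation}
Suppose that $R_t\geq\delta$ and $H\leq K\delta N_t$. At least $\delta N_t$
particles $u$ of generation $t$ satisfy $|S_u|>x\sqrt n$. For one of them, the
inner sum in \eqref{count} is at most $K$, and this particle is tame.
\end{proof}

For $b\leq d\leq\infty$, put $\kappa_d:=\frac1{\log b}-\frac1{\log d}$. We shall
twice apply Lemma \ref{low} with
\begin{equation}\label{ks}
s:=\lfloor L/\log d\rfloor,\qquad
k:=\big\lfloor\log_b\big(1+\delta(d/b)^s\big)\big\rfloor=\kappa_dL+O(1),
\end{equation}
where $L\to\infty$ and $L=o(\sqrt n)$. This choice meets the first two conditions
of that lemma, and $d^s\leq e^L$. Below, ``let $d\to B$'' means that we take
$d=B$ if $B<\infty$, and otherwise let $d\to\infty$ subject to $p_d>0$.

\subsection{Proof of Theorem \ref{T3}: Weibull steps}

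In the lower bounds, $\ez\in(0,1)$ is arbitrary and $x<I+\ez$ is as in Lemma
\ref{low}. In the upper bounds, $x\in(0,I)$ and $\mu\in(0,\lambda)$ are
arbitrary.

We record two estimates. If $|v|=k\geq1$, then
$|S_v|^\alpha\leq k^{(\alpha-1)_+}\sum_{j\leq k}|X_{v_j}|^\alpha$. A union bound
and Markov's inequality give, with $C=m\,\E[e^{\mu|X|^\alpha}]$,
\begin{equation}\label{first}
\P\Big(\max_{|v|=k}|S_v|>z\Big)
\leq C^k\exp\Big\{-\frac{\mu z^\alpha}{k^{(\alpha-1)_+}}\Big\}
\qquad\text{for all }z>0 .
\end{equation}
Next, if $B<\infty$, there is a constant $K'$ such that every tame particle $u$
of generation $t$ satisfies
\begin{equation}\label{last}
|S_u-S_{u_{t-s}}|\leq\sum_{i=0}^{s-1}(KB^i/\lambda)^{1/\alpha}\leq K'B^{s/\alpha}
\qquad\text{for }0\leq s\leq t .
\end{equation}

\subsubsection{The case $\alpha\leq1$ and $B>b$}

\paragraph{Lower bound.}
In Lemma \ref{low}, take $d>b$, $k=1$, and a constant $s$ with
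$b-1\leq\delta(d/b)^s$. Take $z_1=x\sqrt n$, and $z_j=0$ for $j>1$. Then
$-\log P_n\leq C+\lambda x^\alpha n^{\alpha/2}$. Let $\ez\downarrow0$.

\paragraph{Upper bound.}
With $t=\lceil\log_bn\rceil$, \eqref{tame} and \eqref{first} give
$P_n\leq2e^{-cn}+C^te^{-\mu x^\alpha n^{\alpha/2}}$. The factor $C^t$ is
polynomial in $n$. Let $\mu\uparrow\lambda$ and $x\uparrow I$.

\subsubsection{The case $\alpha>1$ and $B>b$}

The assertion to be proved can be written as
\[
-\log P_n\sim
\frac{\lambda I^\alpha n^{\alpha/2}}{(\frac\alpha2\kappa_B\log n)^{\alpha-1}} .
\]

\paragraph{Lower bound.}
Take $d>b$, and use \eqref{ks} with $L=(1-\ez)\frac\alpha2\log n$. Let
$z_j=x\sqrt n/k$ for $j\leq k$, and $z_j=0$ for $j>k$. By \eqref{cost},
\[
-\log P_n\leq Cn^{(1-\ez)\alpha/2}
+\frac{\lambda x^\alpha n^{\alpha/2}}{k^{\alpha-1}},
\qquad k\sim(1-\ez)\frac\alpha2\kappa_d\log n .
\]
The first term is negligible. Let $\ez\downarrow0$ and $d\to B$.

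\paragraph{Upper bound.}
Fix $\ez\in(0,1)$, and set
\[
t:=\Big\lceil\frac{\alpha\log n}{2\log b}\Big\rceil,\qquad
s:=\Big\lfloor(1-\ez)\frac{\alpha\log n}{2\log B}\Big\rfloor,\qquad
k:=t-s\sim\frac\alpha2\Big(\kappa_B+\frac{\ez}{\log B}\Big)\log n .
\]
A tame particle $u$ of generation $t$ satisfies
$|S_u-S_{u_k}|\leq Cn^{(1-\ez)/2}$. This follows from \eqref{last} if $B<\infty$,
and from $s=0$ if $B=\infty$. So, for large $n$, $|S_u|>x\sqrt n$ forces
$|S_{u_k}|>(1-\ez)x\sqrt n$. By \eqref{tame} and \eqref{first},
\[
P_n\leq2e^{-cn^{\alpha/2}}
+C^k\exp\Big\{-\frac{\mu(1-\ez)^\alpha x^\alpha n^{\alpha/2}}{k^{\alpha-1}}\Big\}.
\]
The first term and the factor $C^k$ do not affect the rate. Let
$\ez\downarrow0$, $\mu\uparrow\lambda$ and $x\uparrow I$.

\subsubsection{The regular tree: $B=b$}

\paragraph{Lower bound.}
Lemma \ref{low} with $d=b$, $k=0$, $s=1$ and $z_1=x\sqrt n$ gives
$-\log P_n\leq C+b\lambda x^\alpha n^{\alpha/2}$.

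\paragraph{Upper bound.}
Let $t$ be the largest integer with $K'b^{t/\alpha}\leq x\sqrt n$. By
\eqref{last} with $s=t$, the event in \eqref{tame} is empty. Since
$b^t\geq cn^{\alpha/2}$, we obtain $P_n\leq2e^{-cn^{\alpha/2}}$. \qed

\subsection{Proof of Theorem \ref{T4}: Gumbel steps}

For $b\leq d\leq\infty$, put
\[
\omega_d:=\kappa_d+\frac{\alpha}{(1+\alpha)\log d}
=\frac1{\log b}-\frac1{(1+\alpha)\log d}>0 .
\]
Then $1/\omega_B=y_\alpha\log b$, so we must show that
$\log(-\log P_n)\sim(I\sqrt n/\omega_B)^{\frac{\alpha}{\alpha+1}}$.

Both bounds rest on one computation. Let $L\to\infty$,
$s=\lfloor L/\log d\rfloor$ and $k=\kappa_dL+O(1)$. For any fixed $C\geq0$,
comparison with an integral gives
\begin{equation}\label{sum}
kL^{1/\alpha}+\sum_{i=0}^{s-1}(C+i\log d)^{1/\alpha}\sim\omega_dL^{1+1/\alpha}.
\end{equation}
For $d=\infty$ the sum is empty.

\subsubsection{Lower bound}

Fix $\ez>0$ and $d$ with $p_d>0$, and let $x<I+\ez$ be as in Lemma \ref{low}. Use
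\eqref{ks} with $L=(x\sqrt n/\omega_d)^{\frac{\alpha}{\alpha+1}}$, and let
\[
z_j:=L^{1/\alpha}\ \text{ for }j\leq k,\qquad
z_j:=\big((t-j)\log d\big)^{1/\alpha}\ \text{ for }k<j\leq t .
\]
By \eqref{sum}, $\sum_jz_j\sim x\sqrt n$. The $j$-th term of the sum in
\eqref{cost} equals $e^L$ if $j\leq k$, and equals $d^s\leq e^L$ if $j>k$. Thus
$-\log P_n\leq(C+t)e^L$. As $t=O(L)$, it follows that
$\log(-\log P_n)\leq(1+o(1))L$. Let $\ez\downarrow0$ and $d\to B$.

\subsubsection{Upper bound}

Fix $0<x'<x<I$, and set
\[
L:=(x'\sqrt n/\omega_B)^{\frac{\alpha}{\alpha+1}},\qquad
t:=\lceil L/\log b\rceil,\qquad s:=\lfloor L/\log B\rfloor,\qquad k:=t-s .
\]
By \eqref{tail} and a union bound, outside an event of probability at most
$Cm^te^{-e^L}$, we have $|X_v|\leq L^{1/\alpha}$ whenever $1\leq|v|\leq t$. For a
tame particle $u$ of generation $t$, use this bound on its first $k$ steps and
tameness on its last $s$ steps. By \eqref{sum},
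\[
|S_u|\leq kL^{1/\alpha}+\sum_{i=0}^{s-1}(\log K+i\log B)^{1/\alpha}
\sim x'\sqrt n ,
\]
which is smaller than $x\sqrt n$ for large $n$. Hence \eqref{tame} gives
\[
P_n\leq2e^{-ce^L}+Cm^te^{-e^L}.
\]
As $t=O(L)$, it follows that $\log(-\log P_n)\geq L-C$. Let $x'\uparrow I$. \qed

\end{document}
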